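\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dL}{\ensuremath{\mathsf{dL}}}
\newcommand{\Zt}{\ensuremath{\mathsf{Z}_2}}
\newcommand{\folr}{\mathrm{FOL}_{\R}}
\newcommand{\safe}{\mathrm{SAFE}}
\newcommand{\safer}{\mathrm{SAFE}_{\mathrm R}}
\newcommand{\avoid}{\mathrm{AVOID}}
\newcommand{\dom}{\mathbin{\&}}
\newcommand{\dia}[1]{\langle#1\rangle}
\newcommand{\cL}{\mathcal{L}}
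\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}

\title{Differential Equation Safety Axiomatization:\\
Unbounded Time and Exact Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article extends the completeness theorem of Platzer and Qian for robust safety of polynomial differential equations in two directions. First, differential dynamic logic (\dL) is complete for robust safety on \emph{every time horizon}, finite or infinite, under \emph{arbitrary} semialgebraic domain constraints. The initial set may still touch the unsafe set, and one semialgebraic invariant always suffices. On an infinite horizon, robustness includes tolerance of small late disturbances. Without this hypothesis, or without boundedness, no effective calculus is complete. Second, provability is characterized with \emph{no robustness hypothesis}: when its real induction axiom is allowed for all formulas, \dL\ proves a property of differential equations if and only if second-order arithmetic does. This yields completeness for exact bounded-time safety of planar linear systems and, under Schanuel's conjecture, of all linear systems. It also covers classes of nonlinear systems with equilibria on the boundary of the safe set. Exact completeness for all bounded polynomial problems remains open.
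\end{abstract}

\section{Introduction}

A safety proof for an ordinary differential equation (ODE) shows that no solution from a set of initial states leaves a set of safe states. \emph{Differential dynamic logic} (\dL) \cite{P08,P12} derives such statements from a few sound axioms, and completeness theorems say when these axioms are enough. This article studies the formulas
\[
\safe ~\equiv~ I\land t=0\rightarrow[x'=p(x),t'=1\dom Q\land t\le T]\,S ,
\]
where $p$ is a rational polynomial vector field, $I,S,Q$ are formulas of real arithmetic, and $T\in\Q^+\cup\{\infty\}$. The formula says that solutions from $I$ remain in $S$ up to time $T$, for as long as they remain in the domain constraint $Q$.

For bounded $I,S$, finite $T$ and $Q\equiv\top$, Platzer and Qian \cite{PQ26} showed that \dL\ proves every valid instance of \emph{topological robustness}:
\begin{equation}\label{eq:pq}
(I\rightarrow S)\land\bigl(\overline I\land t=0\rightarrow[x'=p(x),t'=1\dom t\le T](t>0\rightarrow S^o)\bigr).
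\end{equation}
Here $\overline I$ is the closure and $S^o$ the interior. The set $I$ may touch the boundary of $S$, which is what loop invariants require. Their extension to domain constraints also assumes that all solutions from $\overline I$ lie in $Q^o$ during a common interval $(0,s]$.

\paragraph{Comparison.}
The first result removes the time bound and the hypothesis on $Q$. It asks only that the reachable states be bounded, rather than $S$. It also weakens robustness: solutions have to avoid $\overline{Q\setminus S}$, rather than the whole complement of $S^o$. For instance, the flight of a ball,
\[
x'=v,\ v'=-1,\qquad Q\equiv x\ge0,\qquad I\equiv x=0\land0\le v\le1,\qquad S\equiv0\le x\le1,
\]
is robustly safe in the present sense, although its solutions return to the boundary of $S$.

For $T=\infty$, robustness also requires tolerance of disturbances of size $\eps$ that act after time $1/\eps$, for some $\eps>0$. No disturbance acts near $t=0$. Consider $x'=v-x,\ v'=1-v$, started at the origin, with $S\equiv x\ge0$. Its solution has $x=1-(1+t)e^{-t}$ and converges to the sink $(1,1)$, so it is robustly safe for all time. Yet arbitrarily small disturbances at $t=0$ make it unsafe, so converse barrier theorems \cite{R18} do not apply.

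\paragraph{Exactness.}
Some valid safety properties that are not robust have no semialgebraic invariant \cite{GTMP22}. One might therefore expect exact safety to need new axioms, for changes of time, for differentiation in a parameter, and so on. The second result shows that all such reasoning is already derivable. The existing calculus, in its rich-test form \cite{PQ25}, proves exactly those properties of ODEs that are theorems of second-order arithmetic \Zt, the standard formal system for classical analysis. No oracle is involved.

\paragraph{Contributions.}
The main results are the following.
\begin{enumerate}
\item \textbf{Completeness for robust safety on all horizons} (Theorem~\ref{thm:robust}): every robustly safe problem, with any $Q$ and any $T\le\infty$, is provable by one semialgebraic invariant. This contains the completeness theorems of \cite{PQ26} and holds in the same calculus. Neither the late disturbances nor boundedness can be dropped (Theorem~\ref{thm:sharp}).
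\item \textbf{Characterization of provability} (Theorem~\ref{thm:z2}): for every formula $\varphi$ of the continuous fragment of rich-test \dL, with direct translation $\varphi^\sharp$ into analysis,
\[
\vdash\varphi\quad\iff\quad\Zt\vdash\varphi^\sharp .
\]
\item \textbf{Completeness for exact safety} (Theorems~\ref{thm:linear} and~\ref{thm:equilibria}): validity and provability of $\safe$ coincide for unconstrained linear ODEs on finite horizons, with arbitrary $I$ and $S$. This is unconditional in the plane and assumes Schanuel's conjecture in general. For nonlinear ODEs, robustness may fail at nilpotent equilibria or, under the same conjecture, at finitely many arbitrary equilibria.
\end{enumerate}

The most desirable statement would be completeness for \emph{all} problems with bounded $I,S,T$, without robustness. This article neither proves nor refutes it. By (2), it holds if and only if every true statement of this form is a theorem of \Zt.

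\section{Related Work}

\noindent\textbf{\emph{Proof theory of ODEs}}:
\dL\ is complete relative to undecidable oracles \cite{P08,P12}. It is complete outright for semialgebraic invariants \cite{PT20}, open properties of compact initial value problems \cite{PQ25}, robust reachability of hybrid systems \cite{AP26}, and bounded topological robustness \cite{PQ26}. For open properties of linear ODEs, linear arithmetic suffices \cite{QP26}. The closest work is \cite{PQ26}. From it we take the splitting of time at a small $s>0$ and the use of \L{}ojasiewicz's inequality on $[0,s]$. That \dL\ \emph{defines} the integers through the sine function goes back to \cite{P08}. Theorem~\ref{thm:z2} needs the axioms to \emph{prove} the properties of these integers and to identify the modalities with the flows of analysis. We know of no earlier characterization of this kind. The passage from a definably complete field with integers to second-order arithmetic is due to Fornasiero and Hieronymi \cite{FH15}.

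\smallskip\noindent\textbf{\emph{Computability of robust ODEs}}:
Fr\"anzle \cite{F99} showed that noise makes safety of bounded hybrid systems verifiable. Ratschan \cite{R18} obtained barrier certificates for unbounded time, and Bournez \cite{B26} studies the size of certificates. The robustness notions of \cite{F99,R18} have a margin that is uniform in time, whereas Theorem~\ref{thm:robust} needs none at $t=0$. The grid in Lemma~\ref{lem:grid} adapts a standard construction for differential inclusions \cite{PBV96}.

\smallskip\noindent\textbf{\emph{Exact properties of linear ODEs}}:
Schanuel's conjecture implies decidability of the real exponential field \cite{MW96} and of the bounded continuous Skolem problem \cite{COW16}. Lemma~\ref{lem:signs} uses the factorization idea of Chonev, Ouaknine and Worrell \cite{COW16}. The contribution here is provability in \dL, not decidability. Corollary~\ref{cor:real} rests on a theorem of Berarducci and Gallinaro \cite{BG26}.

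\section{Preliminaries}

\subsection{Differential Dynamic Logic}

Terms are rational polynomials. Formulas are built from comparisons of terms by connectives, quantifiers over $\R$, and the modalities $[x'=p\dom Q]\varphi$ and $\dia{x'=p\dom Q}\varphi$. These say that $\varphi$ holds at the end of every, respectively some, solution that starts in the current state and satisfies $Q$ throughout. Variables without a differential equation are constant parameters. $\folr$ is the set of formulas without modalities. Such a formula is identified with the set it defines.

The calculus is that of \cite{P12,PT20,TP21}, as used in \cite{PQ25,PQ26}. Appendix~\ref{app:axioms} lists the axioms invoked directly. As usual, first-order reasoning with equality and renaming applies to all formulas, and the order of equations in an ODE is immaterial. The result $\varphi(e)$ of putting terms $e$ for variables $x$ is read as $[x:=e]\varphi$ when a modality binds $x$.

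We write $\vdash_0$ for provability when domain constraints must lie in $\folr$, as in \cite{PQ26}. We write $\vdash$ when they may be arbitrary formulas (\emph{rich tests}), as in \cite{PQ25}.

\begin{theorem}[Completeness for invariants \cite{PT20}]\label{thm:dinv}
For $J,Q\in\folr$, validity of $J\rightarrow[x'=p\dom Q]J$ is decidable. If the formula is valid, it is $\vdash_0$-provable.
\end{theorem}

Such a $J$ is called an \emph{invariant}. Both $J$ and the ODE may contain parameters.

\subsection{Second-Order Arithmetic and Definable Completeness}

\Zt\ is the theory of natural numbers and sets of natural numbers with induction and full comprehension. Real numbers and continuous functions are coded by sets as in \cite{S09}.

\begin{definition}[Translation]
For a \dL\ formula $\varphi$, the formula $\varphi^\sharp$ of \Zt\ spells out its semantics. Variables range over reals, and $\sharp$ commutes with connectives and quantifiers. The formula $(\dia{x'=p\dom Q}\varphi)^\sharp$ says that there are $\tau\ge0$ and a coded continuous $\gamma:[0,\tau]\to\R^n$ with $\gamma(0)=x$, $\gamma'=p(\gamma)$, $Q^\sharp(\gamma(r))$ for all $r\in[0,\tau]$, and $\varphi^\sharp(\gamma(\tau))$. Boxes are dual.
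\end{definition}

An expansion $F$ of an ordered field is \emph{definably complete} if every nonempty definable subset of $F$ that is bounded above has a supremum. Definitions may use parameters. In such an $F$, the intermediate value, extreme value and mean value theorems hold for definable functions \cite{M01}.

\begin{theorem}[{\cite[Sections 3 and 5]{FH15}}]\label{thm:fh}
Let $F$ be definably complete. Let $N\subseteq F_{\ge0}$ be definable, closed and unbounded, with $0\in N$ and $N\cap[r,r+1]=\{r,r+1\}$ for all $r\in N$. Then $(N,+,\cdot,<)$ is a model of Peano arithmetic, and every nonempty definable subset of $N$ has a minimum. Moreover, the definable subsets of $N$ form a single definable family $(X_c)_{c\in F}$.
\end{theorem}

\subsection{Subanalytic Geometry}

A bounded set is subanalytic exactly when it is definable in the real field with restricted analytic functions \cite{DM96}. Hence continuous functions obtained from a polynomial flow on a compact semialgebraic set, using distances to semialgebraic sets, sums, minima and maxima, are subanalytic.

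\begin{theorem}[\L{}ojasiewicz's inequality \cite{BM88}]\label{thm:loj}
Let $f,g$ be continuous subanalytic functions on a compact set, with $f^{-1}(0)\subseteq g^{-1}(0)$. Then $|f|\ge c|g|^k$ for some $c>0$ and $k\in\N$.
\end{theorem}

\section{Robust Safety}

Norms and distances are Euclidean, and $d(x,\emptyset)=\infty$. The flow of $x'=p(x)$ is $\phi(x,t)$. Curves are continuous and piecewise $C^1$.

\begin{definition}[Robust Avoidance]\label{def:avoid}
Let $K,D,U\in\folr$ be closed subsets of $\R^n$, and let $T\in\Q^+\cup\{\infty\}$. An \emph{$\eps$-run} is a curve $\xi:[0,\tau]\to\R^n$ with $\tau\le T$ and $\xi(0)\in K$ such that
\begin{itemize}
\item $\xi'=p(\xi)$ and $\xi\in D$ at times $t\le1/\eps$;
\item $\norm{\xi'-p(\xi)}\le\eps$ and $d(\xi,D)\le\eps$ at times $t>1/\eps$.
\end{itemize}
It is an \emph{exact run} if $\xi'=p(\xi)$ and $\xi\in D$ at all times. The tuple $(K,D,U,T)$ is \emph{robust} if there are $\eps,M>0$ such that every $\eps$-run has $\norm{\xi(t)}\le M$ for all $t$, and $\xi(t)\notin U$ for all $t>0$. The associated formula is
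\[
\avoid(K,D,U,T)~\equiv~K\land t=0\rightarrow[x'=p(x),t'=1\dom D\land t\le T](t>0\rightarrow\neg U).
\]
\end{definition}

Exact runs are $\eps$-runs for every $\eps$, and decreasing $\eps$ only removes runs. If $T$ is finite and $\eps\le1/T$, every $\eps$-run is exact. So for finite $T$, robustness says just that $\avoid$ is valid and the exact runs are uniformly bounded.

\begin{definition}[Robust Safety]
A \emph{safety problem} is a tuple $(p,I,S,Q,T)$ with $p\in\Q[x]^n$, $I,S,Q\in\folr$ and $T\in\Q^+\cup\{\infty\}$. It is \emph{robustly safe} if $I\cap Q\subseteq S$ and $(\overline{I\cap Q},\overline Q,\overline{Q\setminus S},T)$ is robust. Put
\[
\safer~\equiv~(I\land Q\rightarrow S)\land\avoid\bigl(\overline{I\cap Q},\overline Q,\overline{Q\setminus S},T\bigr).
\]
\end{definition}

For $Q\equiv\top$, this is formula~\eqref{eq:pq}.

\subsection{Completeness}

\begin{theorem}[Completeness of Robust Safety]\label{thm:robust}
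Let $(K,D,U,T)$ be robust. Then the ODE $x'=p(x),t'=1\dom D\land t\le T$ has an invariant $J(x,t)\in\folr$ for which
\[
K\land D\land t=0\rightarrow J\qquad\text{and}\qquad J\land t>0\rightarrow\neg U
\]
are valid, and $\vdash_0\avoid(K,D,U,T)$. Every robustly safe problem satisfies $\vdash_0\safer$ and $\vdash_0\safe$. The invariant and the proofs can be computed without knowing $\eps$ or $M$.
\end{theorem}

The invariant has two pieces. On a short interval $[0,s]$ it is a tube of radius $\eta t^k$ around a polynomial approximation of the flow. The tube records whether its centre has stayed near $D$, which makes a progress hypothesis unnecessary. After time $s$, the invariant is a finite union of short tubes and does not depend on time.

In the next three lemmas, $(K,D,U,\infty)$ is robust with constants $\eps\le1$ and $M$, and $\emptyset\neq K\subseteq D$. Runs of duration $0$ show that $K$ is compact. Fix a rational $s\in(0,1]$ such that $\phi$ is defined on a neighbourhood of $K\times[0,s]$. Let $A$ be the set of endpoints of exact runs of duration $s$. It is compact and may be empty.

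\begin{lemma}[Initial tube]\label{lem:tube}
For every $\delta>0$ there is a $\folr$-definable $V\subseteq\R^n\times[0,s]$ such that:
\begin{enumerate}
\item $K\times\{0\}\subseteq V$.
\item If a solution $x(\cdot)$ stays in $D$ on $[t_1,t_2]\subseteq[0,s]$ and $(x(t_1),t_1)\in V$, then $(x(t_2),t_2)\in V$.
\item If $(x,t)\in V$ and $t>0$, then $x\notin U$.
\item If $(x,s)\in V$, then $d(x,A)\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $K\times[0,s]$ define the continuous subanalytic functions
\[
m(a,t)=\max_{0\le r\le t}d(\phi(a,r),D),\qquad g(a,t)=m(a,t)+\min\{1,d(\phi(a,t),U)\}.
\]
If $g(a,t)=0$, an exact run meets $U$ at time $t$, so $t=0$. Theorem~\ref{thm:loj} gives $g(a,t)\ge ct^k$. Let $L$ be a Lipschitz constant of $p$ on a ball containing all points within distance $2$ of $\phi(K\times[0,s])$. Since $t\le1$, we may increase $k$ so that $k>2L+1$.

The Taylor polynomial $P_0(a,t)$ of $\phi$ of degree $k$ in $t$ is a rational polynomial in $(a,t)$. We have $\partial_t(\phi-P_0)=t^kh(a,t)$ with $h$ continuous. Given a rational $\eta\in(0,1]$, choose a rational polynomial map $\tilde h$ with $\norm{h-\tilde h}\le\eta$ on $K\times[0,s]$. Put $P=P_0+\int_0^tr^k\tilde h(a,r)\,dr$. Then $\norm{\partial_t(P-\phi)}\le\eta t^k$, and hence
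\[
\norm{P-\phi}\le\eta t^k,\qquad\norm{\partial_tP-p(P)}\le(L+1)\eta t^k .
\]
Let $V$ consist of all $(x,t)$ with $0\le t\le s$ for which some $a\in K$ satisfies
\begin{equation}\label{eq:tube}
\norm{x-P(a,t)}\le\eta t^k\qquad\text{and}\qquad d(P(a,r),D)\le\eta r^k\ \text{ for all }r\in[0,t].
\end{equation}
Item (1) holds because $P(a,0)=a\in D$.

For (2), let $a$ be a witness at time $t_1$, and put $u(t)=\norm{x(t)-P(a,t)}$. We claim that $u(t)\le\eta t^k$ on $[t_1,t_2]$. If $t_1=0$, then $x(t)=\phi(a,t)$ and the claim is clear. If $t_1>0$, then at any time with $u(t)=\eta t^k$,
\[
u'(t)\le Lu(t)+(L+1)\eta t^k=(2L+1)\eta t^k<k\eta t^{k-1},
\]
so $u$ cannot cross this bound. Since $x(r)\in D$ on $[t_1,t_2]$, the claim gives both conditions of~\eqref{eq:tube} at time $t_2$.

Finally, \eqref{eq:tube} implies $\norm{x-\phi(a,t)}\le2\eta t^k$ and $m(a,t)\le2\eta t^k$. If also $x\in U$, then $g(a,t)\le4\eta t^k$. So (3) holds when $4\eta<c$. On the compact set of $a\in K$ with $d(\phi(a,s),A)\ge\delta/2$, the function $m(a,s)$ is positive, hence at least some $\mu>0$. So (4) holds when $2\eta<\min\{\mu,\delta/2\}$.
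\end{proof}

Put $B=U\cup\{x:\norm x\ge M+1\}$. This set is closed, and no $\eps$-run of positive duration ends in it. A \emph{$\delta$-curve} is a curve $\xi:[s,\tau]\to\R^n$ with $d(\xi(s),A)\le\delta$ that satisfies, throughout,
\[
\norm{\xi'-p(\xi)}\le\delta,\qquad d(\xi,D)\le\delta,\qquad\norm\xi\le M+2 .
\]

\begin{lemma}[Uniform margin]\label{lem:margin}
There is a rational $\delta\in(0,1]$ such that every $\delta$-curve ends at distance greater than $\delta$ from $B$.
\end{lemma}

\begin{proof}
Otherwise there are $\delta_j\to0$, $\delta_j$-curves $\xi_j$ on $[s,\tau_j]$, and points $b_j\in B$ with $\norm{\xi_j(\tau_j)-b_j}\le\delta_j$. Extend each $\xi_j$ by a constant after $\tau_j$. The curves are uniformly bounded and uniformly Lipschitz. After passing to a subsequence, $\tau_j\to\tau\in[s,\infty]$, and $\xi_j\to\xi$ uniformly on compact intervals. Taking limits in the integral equation shows that, up to time $\tau$, the limit $\xi$ is a solution in $D$ with $\xi(s)\in A$. It is therefore the continuation of an exact run.

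If $\tau<\infty$, this exact run ends in $B$, a contradiction. So let $\tau=\infty$, and put $T_1=1/\eps\ge s$. For large $j$, let $\ell_j$ be the affine function on $[T_1,\tau_j]$ with
\[
\ell_j(T_1)=\xi(T_1)-\xi_j(T_1),\qquad\ell_j(\tau_j)=b_j-\xi_j(\tau_j).
\]
Both $\ell_j$ and $\ell_j'$ tend to $0$ uniformly. Follow the exact run up to time $T_1$, and then follow $\xi_j+\ell_j$. For large $j$ this is an $\eps$-run ending at $b_j\in B$, again a contradiction.
\end{proof}

\begin{lemma}[Late invariant]\label{lem:grid}
Let $\delta$ be as in Lemma~\ref{lem:margin}. The ODE $x'=p(x)\dom D$ has an invariant $W\in\folr$ that is disjoint from $U$ and contains every $x\in D$ with $d(x,A)\le\delta/2$.
\end{lemma}

\begin{proof}
On the ball of radius $M+2$, let $C$ bound $\norm p$, and let $L\ge1$ be a Lipschitz constant of $p$. Put $\beta=\delta/4$, and choose a rational $h>0$ with $L(C+1)h\le\beta$. Take a rational lattice so fine that every point of $\R^n$ is within $\beta h$ of it.

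Define a finite directed graph. Its vertices are the lattice points $z$ with $\norm z\le M+2$ and $d(z,D)\le\beta h$. There is an edge from $z$ to $w$ if $\norm{w-z-hp(z)}\le3\beta h$. Let $G$ be the set of vertices reachable, in zero or more steps, from a vertex $z$ with $d(z,A)\le\delta$.

Each edge has length at most $(C+1)h\le\beta$. Traverse a path linearly, spending time $h$ on each edge. The resulting curve satisfies
\[
\norm{\xi'-p(\xi)}\le3\beta+L(C+1)h\le\delta,\qquad d(\xi,D)\le\beta h+\beta\le\delta .
\]
Thus every $z\in G$ is the end of a $\delta$-curve. So $d(z,B)>\delta$, and in particular $\norm z<M+1$. Put
\[
W=\bigcup_{z\in G}\ \bigcup_{0\le r\le h}W_{z,r},\qquad
W_{z,r}=\{x:\norm{x-z-rp(z)}\le\beta h+\beta r\}.
\]
Every $x\in W_{z,r}$ has $\norm{x-z}<(C+1)h\le\beta$, so $W\cap U=\emptyset$. If $x\in D$ and $d(x,A)\le\delta/2$, then a nearest lattice point $z$ is a vertex with $d(z,A)\le\delta$, and $x\in W_{z,0}$.

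For invariance, consider a solution in $D$ with $x(r_0)\in W_{z,r_0}$, where $z\in G$. Put $u(r)=\norm{x(r)-z-rp(z)}$. Whenever $r\le h$ and $u(r)=\beta h+\beta r$, we have
\[
u'(r)\le L\norm{x(r)-z}<\beta .
\]
So $x(r)\in W_{z,r}$ until the solution ends or $r=h$. In the latter case, let $w$ be a lattice point nearest to $x(h)\in D$. Then $w$ is a vertex and $\norm{w-z-hp(z)}\le3\beta h$. Hence $w\in G$ and $x(h)\in W_{w,0}$. Repeat the argument from $w$. Each further round takes time $h$, so finitely many rounds cover the solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
To construct $J$, replace $K$ by $K\cap D$. If this set is empty, take $J\equiv\bot$. Suppose first that $T=\infty$. Take $\delta$ and $W$ from Lemmas~\ref{lem:margin} and~\ref{lem:grid}, and take $V$ from Lemma~\ref{lem:tube} applied with $\delta/2$. Put
\[
J=V\cup\bigl(W\times[s,\infty)\bigr).
\]
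A solution in $D$ that starts in $V$ stays in $V$ until time $s$. At that time it lies in $W$, where it remains. So $J$ is an invariant, and the lemmas give the two implications.

If $T<\infty$, add a state variable $c$ with $c'=1$, and consider
\[
\bigl(K\times\{0\},\ D\times(-\infty,T],\ U\times\R,\ \infty\bigr).
\]
For $\eps<1/T$, its $\eps$-runs are exact and have duration at most $T$, so this tuple is robust. Substitute $t$ for $c$ in its invariant.

The formula $J\lor\neg D$ is also an invariant, because no evolution starts outside $D$. It is provable by Theorem~\ref{thm:dinv}, and $\avoid$ follows by dW, K and real arithmetic. For a robustly safe problem this proves $\safer$. Furthermore,
\[
(t=0\land I)\lor(t>0\land J)\lor\neg Q
\]
is an invariant of the ODE in $\safe$. It holds initially, and together with $Q$ it implies $S$. This proves $\safe$. All conditions on $J$ are decidable, so $J$ can be found by enumeration.
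\end{proof}

\begin{corollary}[Finite Horizons]\label{cor:finite}
For bounded $I,S$, finite $T$ and arbitrary $Q\in\folr$,
\[
\models\safer\quad\iff\quad\vdash_0\safer .
\]
\end{corollary}

\begin{proof}
If $\safer$ is valid, exact runs lie at positive times in $\overline Q\setminus\overline{Q\setminus S}\subseteq\overline S$. So they are uniformly bounded, and Theorem~\ref{thm:robust} applies. The converse is soundness.
\end{proof}

\begin{remark}
The case $Q\equiv\top$ is the main theorem of \cite{PQ26}. Their constrained theorem also follows from Theorem~\ref{thm:robust}. Its two modal conjuncts are obtained from $\avoid(\overline I,\overline Q,\neg S^o,T)$ and from $\avoid(\overline I,\top,\neg Q^o,s)$ for a small rational $s$.
\end{remark}

\subsection{Incompleteness}

Definition~\ref{def:avoid} asks for more than validity of $\avoid$: it asks for boundedness and for tolerance of late disturbances. Neither can be omitted. The reduction uses the familiar device of detecting integers with periodic functions \cite{Ri68}.

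\begin{theorem}[Necessity of the Hypotheses]\label{thm:sharp}
In each of the following classes of problems with $Q\equiv\top$, the valid instances of $\safer$ are not computably enumerable, and neither are those of $\safe$:
\begin{enumerate}
\item $I$ and $S$ are bounded, and $T=\infty$.
\item $I$ is compact and $T$ is finite, but $S$ may be unbounded.
\item $T$ is finite and each solution from $I$ is bounded, but $I$ may be unbounded.
\end{enumerate}
Hence no sound effective calculus is complete for any of these classes.
\end{theorem}

\begin{proof}
The set of $P\in\Z[X_1,\dots,X_m]$ without integer zeros, with $m$ varying, is not computably enumerable \cite{Ma93}. Let $H(\omega_0,\dots,\omega_m)$ be the homogenization of $P$. Use real variables $\omega_j,u$ and complex variables $\zeta_j$, written as pairs of reals, with
\[
\omega_j'=0,\qquad\zeta_j'=i\omega_j\zeta_j\quad(0\le j\le m),\qquad u'=-\omega_0u^2 .
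\]
Let $I$ be given by $\norm\omega\le1$, $\omega_0\ge0$, $H(\omega)=0$, $u=1$ and all $\zeta_j=1$. Let $U$ be given by $1/8\le u\le1/2$ and all $\zeta_j=1$.

From $I$ we have $u=1/(1+\omega_0t)$ and $\zeta_j=e^{i\omega_jt}$. So a solution is in $U$ exactly when $1\le\omega_0t\le7$ and all $\omega_jt\in2\pi\Z$. Then $\omega_0t=2\pi$, and $(\omega_j/\omega_0)_{j\ge1}$ is an integer zero of $P$. Conversely, an integer zero $\nu$ gives such a solution, with $\omega$ a small positive multiple of $(1,\nu)$. Thus $U$ is unreachable if and only if $P$ has no integer zero.

For (1), let $S$ be a large open ball with $U$ removed. For (2), start from this instance, multiply the vector field by $v^2$, and add $v'=v^2$ with $v(0)=1$. Take $T=1$ and the safe set $S\times\R$. At time $t<1$, the old variables have their former values at time $t/(1-t)$. For (3), use the original ODE, replace $\norm\omega\le1$ by $\omega_0=1$, and take $S=\neg U$ and $T=7$. In all cases $I$ is closed, $S$ is open and $I\subseteq S$, so $\safe$ is valid exactly when $\safer$ is.
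\end{proof}

\section{Exact Safety}

This section determines what \dL\ proves when no robustness is assumed, and then derives completeness theorems from the answer.

\subsection{Provability}

\begin{theorem}[Characterization of Provability]\label{thm:z2}
For every formula $\varphi$ of the continuous fragment of \dL,
\[
\vdash\varphi\quad\iff\quad\Zt\vdash\varphi^\sharp .
\]
In particular, this holds for $\safe$ with arbitrary $p,I,S,Q$ and $T$.
\end{theorem}

The proof treats \dL\ as a first-order theory of reachability relations. Every model of this theory turns out to be the real line of a model of \Zt, with the true flows of that model. The main point is that the axioms force the reachability relations to consist of solution curves.

Consider ODEs $z'=f(z)$ with a clock, so that $z=(x,t)$ and $f=(p,1)$. Write $a_t$ for the clock coordinate of a tuple $a$. Abbreviate
\[
R_{\pm f}(a,b)~\equiv~[z:=a]\dia{z'=\pm f(z)}\,z=b .
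\]
Let $\cL$ be the language of ordered rings with a predicate for each $R_f$. The parameters of $f$ are further arguments, which we suppress. Let $\cT$ be the set of $\cL$-sentences that are $\vdash$-provable once the abbreviations are expanded. It contains real arithmetic and is closed under first-order consequence.

\begin{lemma}[Elimination of modalities]\label{lem:elim}
\dL\ proves $R_{-f}(b,a)\leftrightarrow R_f(a,b)$ and
\begin{align}
[z'=\pm f]\varphi&\leftrightarrow\forall b\,\bigl(R_{\pm f}(z,b)\rightarrow\varphi(b)\bigr),\label{eq:free}\\
[z'=f\dom Q]\varphi&\leftrightarrow\forall b\,\Bigl(R_f(z,b)\land\forall v\,\bigl(R_f(v,b)\land v_t\ge t\rightarrow Q(v)\bigr)\rightarrow\varphi(b)\Bigr).\label{eq:dom}
\end{align}
Every formula is provably equivalent to an $\cL$-formula.
\end{lemma}

\begin{proof}
The first equivalence is Dadj. In $\dia{z'=\pm f}\varphi(z)$, use K and G to replace $\varphi(z)$ by $\exists b\,(z=b\land\varphi(b))$. Axiom B$'$ moves the quantifier out. Axiom V, applied to $\varphi(b)$ and to its negation, moves $\varphi(b)$ out. This gives the dual of~\eqref{eq:free}. Applying these equivalences to both boxes on the right of axiom $[\&]$ gives~\eqref{eq:dom}. The last claim follows by induction on formulas: add a clock with DG, then apply~\eqref{eq:dom}.
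\end{proof}

\begin{lemma}[Suprema]\label{lem:lub}
Every model of $\cT$ is definably complete.
\end{lemma}

\begin{proof}
For the ODE $t'=1$, axiom $\dia{'}$ gives $R(a,b)\leftrightarrow a\le b$. By~\eqref{eq:dom}, axiom RI therefore yields the following principle for every $\cL$-formula $P$. Suppose that for each $y\ge t$ such that $P$ holds on $[t,y)$, there is $y_1>y$ such that $P$ holds on $[y,y_1]$. Then $P$ holds on $[t,\infty)$.

Let $X$ be a nonempty definable set without a supremum. Let $P(r)$ say that $r$ is not an upper bound of $X$, and choose $t$ with $P(t)$. If $y\ge t$ and $P$ holds on $[t,y)$, then $P(y)$ holds, since otherwise $y>t$ would be the supremum. So some element of $X$ exceeds $y$, and $P$ holds a little beyond $y$. By the principle, $X$ has no upper bound.
\end{proof}

\begin{lemma}[Provable flow properties]\label{lem:flow}
For $R=R_f$, the following hold in every model of $\cT$.
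\begin{enumerate}
\item If $R(a,b)$, then $a=b$ or $a_t<b_t$.
\item If $R(a,b)$, $R(v,b)$ and $a_t\le v_t$, then $R(a,v)$.
\item If $R(a,b)$ and $a_t\le r\le b_t$, then $R(v,b)$ for some $v$ with $v_t=r$.
\item For all $a$ and $\eta>0$ there is $\delta>0$ such that, whenever $|v_t-a_t|\le\delta$ and either $R(a,v)$ or $R(v,a)$,
\[
\norm{v-a-(v_t-a_t)f(a)}\le\eta\,|v_t-a_t| .
\]
\item If $r\ge a_t$ and $\{v:R(a,v),\ v_t\le r\}$ is bounded, then $R(a,v)$ for some $v$ with $v_t=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each item is derived in \dL, using Theorem~\ref{thm:dinv} and Lemma~\ref{lem:elim} freely.

(1) The formula $z=a\lor t>a_t$ is an invariant of $z'=f$.

(2) Assume $z=a$, $R(v,b)$, $a_t\le v_t$ and $\neg R(a,v)$. The last assumption gives $[z'=f]\,z\ne v$. By~\eqref{eq:dom}, the others give $[z'=f\dom z\ne v]\,z\ne b$, since $v$ violates the domain condition for the endpoint $b$. Rule dC yields $[z'=f]\,z\ne b$, that is, $\neg R(a,b)$.

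(3) Assume that $z=b$ and that there is no such $v$. Then $[z'=-f]\,t\ne r$. The formula $t\ge r$ holds initially and is an invariant of $z'=-f\dom t\ne r$. So dW, K and dC give $[z'=-f]\,t>r$. This contradicts $R_{-f}(b,a)$ and $a_t\le r$.

(4) Real arithmetic provides $\rho,\delta>0$ with $\delta(\norm{f(a)}+\eta)<\rho$ such that $\norm{f(w)-f(a)}<\eta$ whenever $\norm{w-a}\le\rho$. Let $H\in\folr$ state these conditions. It mentions only parameters. The formula
\[
H\land t\ge a_t\land\bigl(t-a_t\le\delta\rightarrow\norm{z-a-(t-a_t)f(a)}\le\eta(t-a_t)\bigr)
\]
is an invariant of $z'=f$. Indeed, over $\R$ the cone that it describes lies in the open ball of radius $\rho$ about $a$, where $\norm{z'-f(a)}<\eta$. This settles the case $R(a,v)$. For the other case, use $-f$ in place of $f$ and $a_t-t$ in place of $t-a_t$.

(5) Assume $z=a$, and let $M$ bound the squared norms in the given set. By~\eqref{eq:dom}, we have $[z'=f\dom t\le r]\,\norm x^2\le M$. Axiom BDG gives
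\[
[t'=1\dom t\le r]\,t\ne r~\leftrightarrow~[z'=f\dom t\le r]\,t\ne r .
\]
The left side is false by~\eqref{eq:dom}. So the right side is false, and~\eqref{eq:dom} supplies $v$.
\end{proof}

Fix a model $F$ of $\cT$. A \emph{definable solution} is a definable map $\gamma$ on an interval of $F$ with $\gamma'=f(\gamma)$. Two definable solutions on a closed bounded interval that agree at its left end are equal. Otherwise, let $r$ be the supremum of the times up to which they agree. Let $\mu$ be their largest distance on $[r,r+h]$ in the maximum norm. Both solutions are bounded, so the mean value theorem gives $\mu\le Lh\mu$ for a Lipschitz constant $L\in F$. For small $h>0$ this forces $\mu=0$, contrary to the choice of $r$.

\begin{lemma}[Reachability by solutions]\label{lem:solutions}
In $F$, the relation $R_f(a,b)$ holds if and only if $a_t\le b_t$ and some definable solution $\gamma$ on $[a_t,b_t]$ has $\gamma(a_t)=a$ and $\gamma(b_t)=b$.
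\end{lemma}

\begin{proof}
Item numbers refer to Lemma~\ref{lem:flow}. Assume $R(a,b)$. For $r\in[a_t,b_t]$, item (3) gives $v$ with $v_t=r$ and $R(v,b)$. It is unique by (2) and (1). Call it $\gamma(r)$. Then $\gamma$ is definable, $\gamma(a_t)=a$, and $\gamma(b_t)=b$ by (1). By (2), we have $R(\gamma(r_1),\gamma(r_2))$ whenever $r_1\le r_2$. Item (4) now says that $\gamma'=f(\gamma)$.

Conversely, let $\gamma$ be given. By the first part and uniqueness, every $v$ with $R(a,v)$ and $v_t\le b_t$ equals $\gamma(v_t)$. These points form a bounded set. By (5), one of them has $v_t=b_t$, and it is $b$.
\end{proof}

\begin{lemma}[Integers]\label{lem:integers}
$F$ defines a set $N$ as in Theorem~\ref{thm:fh}.
\end{lemma}

\begin{proof}
Start $u'=w,\ w'=-u,\ t'=1$ at $(0,1,0)$. The invariant $u^2+w^2=1$ and Lemma~\ref{lem:flow}(1,5) give a reachable point at every time $r\ge0$. By Lemma~\ref{lem:solutions} and uniqueness, these points form a definable solution $(\sin r,\cos r,r)$ on $F_{\ge0}$.

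If $\cos$ had no zero, then $\sin$ would increase and $\cos'\le-\sin1<0$ would hold on $[1,\infty)$. The mean value theorem would then make $\cos$ negative somewhere. So $\cos$ has a least zero $\theta>0$. The function $\sin$ increases on $[0,\theta]$, and $\sin\theta=1$. Uniqueness gives $\sin(\theta+r)=\cos r$. Hence $\sin$ is positive on $(0,2\theta)$ and vanishes at $2\theta$.

Put $N=\{r\ge0:\sin(2\theta r)=0\}$. This set is closed and contains $0$. For $r\in N$ we have $\cos(2\theta r)=\pm1$, so $\sin(2\theta r+y)=\pm\sin y$ by uniqueness. Thus $N\cap[r,r+1]=\{r,r+1\}$. Being closed and without a maximum, $N$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:z2}]
The forward implication is the soundness proof of \dL\ \cite{P12,PT20,TP21}, carried out in \Zt\ for one derivation at a time. Each true sentence of real arithmetic follows from the axioms of real closed fields, which \Zt\ proves for $\R$. The logical and modal rules translate to first-order reasoning. The ODE axioms use the mean value theorem, Gr\"onwall's inequality, and existence, uniqueness and continuation of solutions. These are theorems of \Zt, by their usual proofs and the coding of \cite{S09}. Axiom RI also uses the supremum of a bounded set of reals defined by a formula. Comprehension, applied to the rationals below some element of the set, provides it.

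For the converse, let $F\models\cT$. By Lemmas~\ref{lem:lub} and~\ref{lem:integers}, Theorem~\ref{thm:fh} applies. Let $\cM$ be the structure whose numbers are $N$ and whose sets are the definable subsets of $N$. A quantifier over these sets is a quantifier over the index $c\in F$ of $X_c$. So every subset of $N$ defined by a second-order formula is definable in $F$. Hence $\cM$ satisfies comprehension and induction, and $\cM\models\Zt$.

A real of $\cM$ is a rapidly converging Cauchy sequence of rationals of $\cM$. It is a definable sequence in $F$. It converges in $F$, because $F$ is definably complete and $N$ is unbounded. Conversely, each $c\in F$ is the limit of the definable sequence $\lfloor2^nc\rfloor/2^n$, $n\in N$. Taking limits thus identifies the ordered field of reals of $\cM$ with $F$.

Under this identification, each coded continuous function of $\cM$ is definable in $F$. Each definable continuous function $\gamma$ on a closed bounded interval also has a code in $\cM$. Indeed, after extending $\gamma$ by constants, the set of pairs of rational balls $(B_1,B_2)$ with $\gamma(B_1)\subseteq\overline{B_2}$ is definable. Lemma~\ref{lem:solutions} therefore shows that $F\models R_f(a,b)$ if and only if $\cM\models R_f(a,b)^\sharp$. By induction, the same holds for all $\cL$-formulas.

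Now suppose that $\Zt\vdash\varphi^\sharp$. We may assume that $\varphi$ is a sentence. Lemma~\ref{lem:elim} gives an $\cL$-sentence $\psi$ with $\vdash\varphi\leftrightarrow\psi$. By the forward implication, $\Zt\vdash\psi^\sharp$. Hence $\psi$ holds in every model $F$ of $\cT$. G\"odel's completeness theorem gives $\psi\in\cT$, and so $\vdash\varphi$.
\end{proof}

\begin{remark}
If the domain constraints of $\varphi$ lie in $\folr$, rich tests are needed only in Lemma~\ref{lem:lub}. For such $\varphi$, the theorem also holds for $\vdash_0$ extended by the scheme of definable completeness.
\end{remark}

\begin{example}[An exact identity]
Start the ODE
\[
c'=1,\quad g'=-2cg,\quad h'=-2ch^2,\quad y_1'=g,\quad y_2'=gh,\quad y_3'=h
\]
at $g=h=1$ and $c=y_1=y_2=y_3=0$. Take $T=1$ and $S\equiv(c=1\rightarrow y_1^2+gy_2=y_3)$. Safety says that $G(1)=G(0)$, where
\[
G(a)=\Bigl(\int_0^ae^{-r^2}dr\Bigr)^2+\int_0^1\frac{e^{-a^2(1+r^2)}}{1+r^2}\,dr .
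\]
Differentiation under the integral sign gives $G'=0$. The problem is not robust, and the parameter $a$ does not occur in the ODE. By Theorem~\ref{thm:z2}, \dL\ nevertheless proves it.
\end{example}

\subsection{Completeness}

\emph{Schanuel's conjecture} states that $\Q(z_1,\dots,z_m,e^{z_1},\dots,e^{z_m})$ has transcendence degree at least $m$ whenever $z_1,\dots,z_m\in\mathbb C$ are linearly independent over $\Q$. Below, it serves only to show that a proof exists. It is never an assumption inside that proof. The \emph{rank} of a set of complex numbers is the dimension of its span over $\Q$.

\begin{theorem}[Completeness of Exact Linear Safety]\label{thm:linear}
Let $p(x)=Ax+b$ with rational entries, let $Q\equiv\top$ and $T<\infty$, and let $I,S\in\folr$ be arbitrary. Suppose that $n\le2$, or that the eigenvalues of $A$ have rank at most $1$, or that Schanuel's conjecture holds. Then
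\[
\models\safe\quad\iff\quad\vdash\safe .
\]
\end{theorem}

The proof needs a lemma on signs. Here an \emph{exponential polynomial} is a finite sum $\sum_\lambda q_\lambda(t)e^{\lambda t}$ with algebraic exponents $\lambda$ and coefficients $q_\lambda\in\overline\Q[t]$.

\begin{lemma}[Provable sign conditions]\label{lem:signs}
Let $g_1,\dots,g_l$ be real-valued exponential polynomials whose exponents together have rank $m$. Suppose that Schanuel's conjecture holds, or that $m\le1$, or that $m=2$ and all coefficients $q_\lambda$ are constant. Then \Zt\ proves every true sentence
\[
\forall t\in[0,T]\ \Theta(g_1(t),\dots,g_l(t)),\qquad\Theta\in\folr,\ T\in\Q^+ .
\]
\end{lemma}

\begin{proof}
Let $\beta_1,\dots,\beta_m$ be a basis of the additive group generated by the exponents. Put
\[
\Lambda=\overline\Q[t,e^{\pm\beta_1t},\dots,e^{\pm\beta_mt}],
\]
omitting $t$ in the third case. This is a localization of a polynomial ring, hence factorial. It is closed under differentiation and complex conjugation. By quantifier elimination, we may assume that $\Theta$ depends only on the signs of finitely many nonzero real elements of $\Lambda$, again called $g_j$.

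\Zt\ proves every identity in $\Lambda$, using the addition law of $\exp$. It also proves every true inequality $g>0$ on a compact rational interval, for real $g\in\Lambda$. For this, replace the exponentials by Taylor polynomials with explicit remainders, and use real arithmetic. By compactness, it suffices to prove $\Theta$ on a neighbourhood in $[0,T]$ of each $\tau\in[0,T]$. If no $g_j$ vanishes at $\tau$, strict inequalities do this.

Let $\tau\in\{0,T\}$. Each $g_j^{(i)}(\tau)$ is a $\overline\Q$-linear combination of exponentials of algebraic numbers. By the Lindemann--Weierstrass theorem \cite{Ba75}, it vanishes only if its terms cancel formally. So \Zt\ proves which is the first derivative of $g_j$ not vanishing at $\tau$, and it proves the sign of that derivative near $\tau$. Taylor's theorem then determines the sign of $g_j$ at $\tau$ and on a one-sided neighbourhood.

Finally, let some $g_i$ vanish at $\tau\in(0,T)$. The prime ideal of elements of $\Lambda$ vanishing at $\tau$ has height at most $1$, for the following reasons. In the first two cases, $\dim\Lambda=m+1$, and $\tau,e^{\beta_1\tau},\dots,e^{\beta_m\tau}$ have transcendence degree at least $m$. This follows from Schanuel's conjecture or from the Hermite--Lindemann theorem. In the third case, $\dim\Lambda=2$, and $e^{\beta_1\tau},e^{\beta_2\tau}$ are not both algebraic by the Gelfond--Schneider theorem \cite{Ba75}. As $\Lambda$ is factorial, the ideal has a single generator $h$.

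Some derivative $u$ of $g_i$, possibly $g_i$ itself, has a simple zero at $\tau$. Write $u=hq$, so that $q(\tau)\ne0$. Write $g_j=h^{k_j}v_j$ with $v_j(\tau)\ne0$. Then
\[
(q\bar q)^{k_j}g_j=u^{k_j}w_j,\qquad\text{where }w_j=\bar q^{\,k_j}v_j .
\]
This identity shows that $w_j$ is real. On a small rational interval around $\tau$ in $(0,T)$, the functions $q\bar q$ and $w_j$ have constant nonzero signs, provably in \Zt. So \Zt\ proves that the sign vector of the $g_j$ on this interval is one of at most three vectors, determined by the sign of $u$. All three signs of $u$ do occur there. Since the sentence is true, each of these vectors satisfies $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
\Zt\ proves that $\phi(x,t)=X(t)x+y(t)$ for explicit $X,y$ whose entries are exponential polynomials. Their nonzero exponents are eigenvalues of $A$. So the universal closure of $\safe^\sharp$ is provably equivalent to
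\[
\forall t\in[0,T]\ \forall x\,\bigl(I(x)\rightarrow S(X(t)x+y(t))\bigr).
\]
If $n=2$ and the eigenvalues have rank $2$, they are distinct and nonzero, so all coefficients are constant. Lemma~\ref{lem:signs} therefore applies in every case. Theorem~\ref{thm:z2} and soundness finish the proof.
\end{proof}

For real eigenvalues, domain constraints and unbounded time can be allowed as well.

\begin{corollary}[Real Eigenvalues]\label{cor:real}
Assume Schanuel's conjecture. Let every ODE in $\varphi$ have the form $x'=Ax+b\dom Q$, where $A,b$ are rational and $A$ has real eigenvalues. Then $\models\varphi$ if and only if $\vdash\varphi$.
\end{corollary}

\begin{proof}
Using explicit solutions, \Zt\ proves $\varphi^\sharp$ equivalent to a formula of the real exponential field. Under Schanuel's conjecture, the theory of that field is axiomatized by the ordered field axioms, definable completeness, $\exp'=\exp$ and $\exp(0)=1$ \cite{BG26}. \Zt\ proves these axioms, so Theorem~\ref{thm:z2} applies.
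\end{proof}

An equilibrium of $\overline I$ on the boundary of $S$ always violates~\eqref{eq:pq}. The last theorem allows such equilibria for nonlinear ODEs.

\begin{theorem}[Completeness with Boundary Equilibria]\label{thm:equilibria}
Let $I\subseteq S$ be bounded, $Q\equiv\top$ and $T<\infty$. Let $E\in\folr$ be a compact set of zeros of $p$. Suppose that all solutions from $\overline I\setminus E$ lie in $S^o$ at times in $(0,T]$. Then $\vdash\safe$ in each of the following cases:
\begin{enumerate}
\item The Jacobian $Dp(e)$ is nilpotent for every $e\in E$.
\item $E$ is finite, and the eigenvalues of each $Dp(e)$, $e\in E$, have rank at most $1$.
\item $E$ is finite, and Schanuel's conjecture holds.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:robust}, we may assume $E\ne\emptyset$. Since $S$ is bounded, $\phi$ is defined on $\overline I\times[0,T]$. On this set, Theorem~\ref{thm:loj} gives
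\begin{equation}\label{eq:lojE}
d(\phi(x,t),\R^n\setminus S)\ge c\,\bigl(t\,d(x,E)\bigr)^k .
\end{equation}
Let $j_0$ denote Taylor truncation at degree $k$ in $t$ about $0$. For $e\in E$, let $j_e$ denote truncation at degree $k$ in $x$ about $e$. Put
\[
\Phi_e=j_0\phi+j_e\phi-j_0j_e\phi .
\]
The first and last terms are polynomials. The coefficients of positive degree in $j_e\phi$ satisfy equations $y'=Dp(e)y+w(t)$, where $w$ is a polynomial in $e$ and the coefficients of lower degree. In case (1), variation of constants shows that they are polynomials in $(e,t)$. In the other cases, each $e$ is algebraic. The coefficients are then exponential polynomials, with exponents in the group generated by the eigenvalues of $Dp(e)$.

By Gr\"onwall's inequality, there is a rational $r>0$ such that solutions starting within $r$ of $e\in E$ stay within $1$ of $e$ on $[0,T]$. Applied to the variational equations, the same inequality gives explicit bounds on the derivatives of $\phi$ of any fixed order. Since $\phi-\Phi_e=(1-j_0)(1-j_e)\phi$, Taylor's theorem yields a rational $C$ such that
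\begin{equation}\label{eq:jet}
\norm{\phi(x,t)-\Phi_e(x,t)}\le C\,(t\norm{x-e})^{k+1}
\end{equation}
for $e\in E$, $\norm{x-e}\le r$ and $t\in[0,T]$. This derivation of~\eqref{eq:jet}, with its explicit constants, is a proof in \Zt.

Decrease $r$ so that $2CTr<c$. Then the following sentence is true: for all $e\in E$, all $x\in I$ with $\norm{x-e}=d(x,E)\le r$, all $t\in[0,T]$ and all $y$,
\[
\norm{y-\Phi_e(x,t)}\le C\,(t\norm{x-e})^{k+1}~\rightarrow~S(y).
\]
If $t\norm{x-e}>0$, this follows from~\eqref{eq:lojE} and~\eqref{eq:jet}. Otherwise $y=\phi(x,t)=x\in I\subseteq S$.

In case (1), the sentence belongs to real arithmetic. In cases (2) and (3), it is a finite conjunction of sentences covered by Lemma~\ref{lem:signs}. So \Zt\ proves it. By~\eqref{eq:jet} and Theorem~\ref{thm:z2}, \dL\ proves safety from the points of $I$ within distance $r$ of $E$. The rest of $I$ has its closure in $\overline I\setminus E$, so Theorem~\ref{thm:robust} proves safety from there.
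\end{proof}

\section{Conclusion}

Robust safety of polynomial ODEs is provable by one semialgebraic invariant, on every horizon and under every semialgebraic domain constraint, with no initial margin. Without boundedness or tolerance of late disturbances, effective completeness fails. Beyond robust safety, rich-test \dL\ has exactly the strength of second-order arithmetic. A completeness theorem can therefore be proved by exhibiting finite certificates whose correctness is ordinary analysis, as was done here for linear systems and boundary equilibria.

It remains open whether every true safety property with bounded $I,S,T$ is provable. It would also be interesting to determine the exact strength of $\vdash_0$, and to extend Theorem~\ref{thm:linear} to domain constraints when the eigenvalues are not real.

\appendix
\section{\texorpdfstring{\dL}{dL} Axiomatization}\label{app:axioms}

Besides first-order logic, real arithmetic and Theorem~\ref{thm:dinv}, the derivations use the following axioms and rules \cite{P12,PT20,TP21}. Here $\alpha$ is an ODE with a domain constraint, and $z'=f$ is an ODE $x'=p,t'=1$ with a clock. Axioms $\dia{'}$, DG, Dadj, BDG and RI are shown only in the instances needed.

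\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}lp{0.86\textwidth}@{}}
$\dia{\cdot}$ & $\dia\alpha\varphi\leftrightarrow\neg[\alpha]\neg\varphi$\\
K & $[\alpha](\varphi\rightarrow\psi)\rightarrow([\alpha]\varphi\rightarrow[\alpha]\psi)$\\
G & From $\varphi$ infer $[\alpha]\varphi$.\\
V & $\varphi\rightarrow[\alpha]\varphi$, if $\alpha$ changes no free variable of $\varphi$\\
B$'$ & $\dia\alpha\exists y\,\varphi\leftrightarrow\exists y\,\dia\alpha\varphi$, if $y$ does not occur in $\alpha$\\
dW & From $Q\rightarrow\varphi$ infer $[x'=p\dom Q]\varphi$.\\
dC & From $\Gamma\rightarrow[x'=p\dom Q]C$ and $\Gamma\rightarrow[x'=p\dom Q\land C]\varphi$ infer $\Gamma\rightarrow[x'=p\dom Q]\varphi$.\\
$\dia{'}$ & $\dia{t'=1}\varphi(t)\leftrightarrow\exists r\ge0\ \varphi(t+r)$, with $r$ fresh\\
DG & $[x'=p\dom Q]\varphi\leftrightarrow\exists t\,[x'=p,t'=1\dom Q]\varphi$, with $t$ fresh\\
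$[\&]$ & $[z'=f\dom Q]\varphi\leftrightarrow\forall r\,\bigl(r=t\rightarrow[z'=f]\bigl([z'=-f](t\ge r\rightarrow Q)\rightarrow\varphi\bigr)\bigr)$, with $r$ fresh\\
Dadj & $\dia{z'=f(z)}\,z=y\leftrightarrow\dia{y'=-f(y)}\,y=z$, with $y$ fresh\\
BDG & $[z'=f\dom Q]\,\norm x^2\le M\rightarrow\bigl([t'=1\dom Q]P\leftrightarrow[z'=f\dom Q]P\bigr)$, if $Q\in\folr$ and $x$ does not occur in $Q,P,M$\\
RI & $[t'=1]P\leftrightarrow\forall y\,[t'=1\dom P\lor t=y]\bigl(t=y\rightarrow P\land\dia{t'=1\dom P\lor t=y}\,t\ne y\bigr)$, with $y$ fresh
\end{tabular}
\end{center}

\end{document}
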